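\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Complete emergence of isotropy in counter-streaming fluids of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turbulent quantum fluids are observed to forget the direction along which they were stirred.
In this work, we derive this effect from the two-dimensional Gross-Pitaevskii equation, for two counter-streaming fluids of light in the limit of large Mach number.
We prove that an arbitrarily weak random seed, with a continuum of detunings, irreversibly drains the two streams into a ring in momentum space.
Only the imbalance between the streams survives, as momentum conservation requires.
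For balanced streams, all local statistics of a single realization converge to those of an isotropic Gaussian wave.
This fixes the vortex density and gives the incompressible kinetic energy spectrum in closed form, with an infrared plateau and a $k^{-3}$ tail of known amplitudes.
The proof uses neither damping nor a kinetic closure.
It relies on an inequality which bounds the past gain of a parametric amplifier by its future gain.
\end{abstract}

\maketitle

\section{Introduction}
Since Kolmogorov, theories of turbulence have assumed that a flow loses the memory of its forcing direction \cite{K41}.
Quantum fluids are a natural place to test this idea, because they obey a simple microscopic equation \cite{Review}, and the emergence of isotropy has been observed in a two-dimensional (2D) Bose gas \cite{Galka}.
Following the proposal of Ref.~\cite{Rodrigues}, Baker-Rasooli \emph{et al.} observed it in two counter-streaming paraxial fluids of light \cite{BR}.
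They found that two orthogonal cuts of the density spectrum overlap at late time, and they measured power laws in the incompressible kinetic energy spectrum.
Turbulence has recently been simulated in a similar geometry for polaritons \cite{Depaepe}.

For fast streams, the initial instability is known from condensate collisions: pairs of opposite momenta are amplified on a scattering halo \cite{Bach}.
Beyond the linear stage, simulations in three dimensions show a large scattered fraction and many vortices \cite{Norrie}.
Pairing dynamics of this kind is the subject of the S-theory of parametrically driven waves \cite{ZLS}, and the decay of a coherent mode into a continuum has been studied numerically and asymptotically in large-$N$ field theory \cite{Boyanovsky}.
Rigorous results on the cubic Schr\"odinger equation include cascades for specially designed data \cite{CKSTT,Chen}, and the kinetic limit for data which are already incoherent \cite{DengHani}.
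To our knowledge, none of these works shows that coherent streams become isotropic, or determines how much of them survives.

In this work, we answer both questions at large Mach number.
We first state the result and reduce the wave equation to a pairing dynamics on a ring, with a controlled error.
We then prove that this reversible dynamics depletes the streams as far as momentum conservation allows, which is the central step.
Finally, we compute the vortex density and the incompressible spectrum of the resulting state.

\section{Counter-streaming fluids and emergence of isotropy}
\subsection{Model and initial state}
We use the adimensional paraxial equation of Ref.~\cite{BR},
\begin{equation}
i\partial_\tau\psi=-\tfrac12\nabla^2\psi+|\psi|^2\psi,\qquad \bm r\in\mathbb R^2 .
\label{gpe}
\end{equation}
The mean density, the healing length and the speed of sound are equal to one.
The input consists of two streams of Mach number $\beta$, with wavevectors $\pm\bm p_0=\pm(\beta,0)$, and of $N$ weak plane waves:
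\begin{equation}
\begin{split}
\psi(\bm r,0)={}&A_+e^{i\bm p_0\cdot\bm r}+A_-e^{-i\bm p_0\cdot\bm r}\\
&+\sqrt{\eta/N}\,\sum_{j=1}^Ne^{i(\bm p_j\cdot\bm r+\varphi_j)} .
\end{split}
\label{input}
\end{equation}
The seed carries a fraction $\eta\in(0,1)$ of the power, so that $|A_+|^2+|A_-|^2=1-\eta$.
The imbalance is $D=|A_+|^2-|A_-|^2$.

The phases $\varphi_j$ are arbitrary.
The directions of the $\bm p_j$ are uniform, their detunings $\delta_j=(p_j^2-\beta^2)/2$ have a probability density $f$, and all these variables are independent.
We assume that $f$ is continuous and that
\begin{equation}
C^{-1}\le(1+|\delta|)^\sigma f(\delta)\le C
\label{f}
\end{equation}
for some $\sigma\ge2$ and $C>0$.
A Lorentzian line of any width and center is an example, and models stray light scattered almost elastically.
The event that some $\beta^2+2\delta_j$ is negative has vanishing probability below and is discarded.

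We observe the field on the scale of the wavelength,
\begin{equation}
\Psi(\bm x,\tau)=e^{i(\beta^2/2+2)\tau}\,\psi(\bm x/\beta,\tau).
\end{equation}
A \emph{local observable} $\mathcal F$ is a bounded continuous functional of the field on a fixed disk, for the $C^1$ norm.
We write $\langle\mathcal F\rangle$ for its average over the position of the disk, in one realization of the seed.

\subsection{Isotropy from an anisotropic input}
Let $B$ be Berry's random wave \cite{Berry}, the centered complex Gaussian field with
\begin{equation}
\E\,B(\bm x)\bar B(0)=J_0(|\bm x|),\qquad \E\,B(\bm x)B(0)=0 .
\end{equation}

\begin{theorem}\label{main}
Fix $\eta$, $f$ and $A_\pm$, and let $N\to\infty$ with any $\beta\ge N^{11}$.
For every $\tau$ and every local observable, $\langle\mathcal F(\Psi)\rangle$ converges in probability to a deterministic value, and
\begin{equation}
\lim_{\tau\to\infty}\lim_{N\to\infty}\langle\mathcal F(\Psi)\rangle=\E\,\mathcal F(\Psi_\infty),
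\end{equation}
where
\begin{equation}
\Psi_\infty=\sqrt{|D|}\,e^{i(\pm x_1+\varphi)}+\sqrt{1-|D|}\,B .
\end{equation}
Here $\varphi$ is an independent uniform phase and $\pm$ is the sign of $D$.
In the same limit, the power left in the streams is $|D|$, and the rest is uniformly distributed on the circle $|\bm k|/\beta=1$.
\end{theorem}

For balanced streams the limit is $B$.
It is isotropic in all its local statistics, and it does not depend on the strength or the line shape of the seed.
The proof has three parts: the reduction of Sec.~\ref{red} (justified in Appendix~\ref{appA}), the depletion theorem of Sec.~\ref{dep}, and a central limit argument (Appendix~\ref{appB}).

\subsection{Reduced dynamics on the ring}\label{red}
Let $\K=\{\pm\bm p_0,\dots,\pm\bm p_N\}$.
Three waves $\bm k_1,\bm k_2,\bm k_3$ drive the wave $\bm k_1-\bm k_2+\bm k_3$ with the frequency mismatch
\begin{equation}
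\omega=(\bm k_1-\bm k_2)\cdot(\bm k_3-\bm k_2).
\label{omega}
\end{equation}
On a circle, $\omega$ vanishes only if $\bm k_1=\bm k_2$, $\bm k_3=\bm k_2$ or $\bm k_1=-\bm k_3$.
We call such triples \emph{paired}.
Keeping only the paired triples of $\K$, and counting once those which satisfy two of the conditions, we obtain $\Psi\simeq\sum_{\bm k\in\K}a_{\bm k}e^{i\bm k\cdot\bm x/\beta}$ with
\begin{equation}
i\dot a_{\bm k}=\big(\delta_{\bm k}-|a_{\bm k}|^2-2|a_{-\bm k}|^2\big)a_{\bm k}+S\,\bar a_{-\bm k}.
\label{finite}
\end{equation}
Here $\delta_{\bm k}=(k^2-\beta^2)/2$, $S=\sum_{\bm k\in\K}a_{\bm k}a_{-\bm k}$, and we used the conservation of $\sum|a_{\bm k}|^2=1$.

For $j\ge1$ we set $a_{\bm p_j}=\sqrt{\eta/N}e^{i\varphi_j}\alpha_j$ and $a_{-\bm p_j}=\sqrt{\eta/N}e^{-i\varphi_j}\gamma_j$.
As $N\to\infty$, these coefficients become functions of the detuning, with
\begin{equation}
i\dot\alpha=\delta\alpha+S\bar\gamma,\qquad i\dot\gamma=\delta\gamma+S\bar\alpha,
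\label{ag}
\end{equation}
and $(\alpha,\gamma)=(1,0)$ at $\tau=0$.
The population of the ring and its pair amplitude,
\begin{equation}
n=\eta f\,(|\alpha|^2+|\gamma|^2),\qquad m=2\eta f\,\alpha\gamma,
\end{equation}
then obey
\begin{equation}
\dot n=2\im(S\bar m),\qquad i\dot m=2\delta m+2Sn .
\label{nm}
\end{equation}
The streams $a_\pm=a_{\pm\bm p_0}$ still obey Eq.~\eqref{finite}.
In terms of $P=|a_+|^2+|a_-|^2$ and $Z=2a_+a_-$,
\begin{gather}
\dot P=2\im(S\bar Z),\qquad i\dot Z=-3PZ+2SP,\label{PZ}\\
S=Z+\int m\,d\delta .\label{S}
\end{gather}
With $R=\int n\,d\delta$, these equations imply
\begin{equation}
\begin{gathered}
P+R=1,\qquad P^2=|Z|^2+D^2,\\
n^2-|m|^2=\eta^2f^2 .
\end{gathered}
\label{cons}
\end{equation}
In particular $|S|\le1$ and $|\dot R|\le2$.
The system has a unique global solution, with $S$ continuous: in integral form it is a locally Lipschitz equation for $a_\pm\in\mathbb C$ and $\alpha,\gamma\in L^2(f\,d\delta)$, whose norm is controlled by Eq.~\eqref{cons}.

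\subsection{Onset of the instability}
Take $D=0$, and let $\tau_\epsilon$ be the first time at which $R$ reaches a small fixed value $\epsilon>\eta$.
We have $\dot R=2\im(Z\int\bar m\,d\delta)\le2R$.
Conversely, for $\tau<\tau_\epsilon$ we have $S=Z+O(\epsilon)$, and the phase $\phi$ of $Z$ obeys $\dot\phi=1+O(\epsilon)$.
For $|\delta+\frac12|\le\epsilon$, the quantities $y=e^{-i\phi/2}(\alpha+\gamma)$ and $y=ie^{-i\phi/2}(\alpha-\gamma)$ solve $i\dot y=\bar y+O(\epsilon)|y|$.
Solutions in a cone around the unstable direction stay in it and grow at a rate $1-O(\epsilon)$.
Hence
\begin{equation}
\tfrac12\ln\tfrac1\eta-C_\epsilon\le\tau_\epsilon\le\big(\tfrac12+C\epsilon\big)\ln\tfrac1\eta+C_\epsilon .
\end{equation}
A weaker seed delays the onset only logarithmically.

Instability alone does not imply depletion.
If all the seed has $\delta=0$, then $\frac12|S|^2-\frac34P^2$ is conserved and equals $-\frac14+O(\eta)$.
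Since $|S|\ge|1-2R|-\eta$, this gives $\frac54R^2-\frac12R\le O(\eta)$.
Such a seed never captures more than $2/5+O(\eta)$ of the light.

\section{Irreversible depletion of the streams}\label{dep}
With a continuum of detunings, two obstacles remain.
The ring could return its power to the streams at arbitrarily late times.
It could also concentrate at one detuning and cancel $Z$ in Eq.~\eqref{S}, forming a dark state in which the transfer stops.
The next theorem excludes both.
Measures are said to converge \emph{weakly} when tested on bounded continuous functions, and \emph{vaguely} when tested on compactly supported ones.

\begin{theorem}\label{depl}
Under assumption \eqref{f}, the solution of Eqs.~\eqref{ag}--\eqref{S} satisfies
\begin{equation}
P\to|D|,\qquad Z\to0,\qquad S\to0
\end{equation}
as $\tau\to\infty$.
Moreover $n\,d\delta$ converges weakly to $n_\infty d\delta$, for some integrable function $n_\infty\ge\eta f$.
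\end{theorem}

\subsection{A bound on the parametric gain}
The functions $b_1=\alpha+\gamma$ and $b_2=i(\alpha-\gamma)$ both solve
\begin{equation}
i\dot b=\delta\,b+S(\tau)\,\bar b,
\label{dirac}
\end{equation}
and $n=\eta f(|b_1|^2+|b_2|^2)/2$.
Equation~\eqref{dirac} is a Dirac system with spectral parameter $\delta$.
The following lemma is a relative of the Christoffel-function estimates of M\'at\'e, Nevai and Totik \cite{MNT} and of their extension to such systems by Gubkin \cite{Gubkin}.
Its proof uses the spectral averaging behind Carmona's formula \cite{Carmona}.

Fix $\varepsilon>0$.
Choose a real even Schwartz function $W$ whose Fourier transform equals one near $[-1,1]$, with $\pi\int W^2=1+\varepsilon$.
This is possible by Plancherel's identity.
Set $\Phi_t(\delta)=\pi t\,W(t\delta)^2$.

\begin{lemma}\label{gain}
Let $S$ be bounded and continuous, and let $b$ solve Eq.~\eqref{dirac} with a nonzero initial value independent of $\delta$.
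Suppose that $|b(\delta,T_j)|^2d\delta$ converges vaguely, along some $T_j\to\infty$, to a locally finite measure $\nu$.
Let $\nu'$ be the density of its absolutely continuous part.
Then, for all $t>0$ and all $\delta_0$,
\begin{equation}
\frac1t\int_0^t|b(\delta_0,s)|^2ds\le(\Phi_t*\nu')(\delta_0).
\label{key}
\end{equation}
\end{lemma}

\emph{Proof.}
Fix $T\ge t$ and use the real scalar product $(g,h)=\re\int_0^T\bar gh\,ds$.
The terms in $S$ cancel in the time derivative of $\im(\bar b_{\delta'}b_\delta)$, where $b_\delta=b(\delta,\cdot)$, and we find
\begin{equation}
\im\big[\bar b(\delta',T)\,b(\delta,T)\big]=(\delta'-\delta)\,(b_{\delta'},b_\delta).
\end{equation}
Since $b$ never vanishes, we can write $b(\delta,T)=|b|e^{-i\vartheta(\delta)}$ with $\vartheta$ smooth.
The identity shows that
\begin{equation}
\frac{d\vartheta}{d\delta}=\frac{(b_\delta,b_\delta)}{|b(\delta,T)|^2}>0,
\end{equation}
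and that two solutions with distinct detunings are orthogonal if their angles $\vartheta$ agree modulo $\pi$.

Define $F(\delta)=\re\int_0^t\bar b(\delta_0,s)b(\delta,s)\,ds$ and $I=F(\delta_0)$.
Bessel's inequality, applied to the restriction of $b_{\delta_0}$ to $[0,t]$, gives for every $\vartheta_0$
\begin{equation}
\sum_{\delta:\ \vartheta(\delta)\equiv\vartheta_0\ (\mathrm{mod}\ \pi)}\frac{F(\delta)^2}{(b_\delta,b_\delta)}\le I .
\end{equation}
We integrate over $\vartheta_0\in[0,\pi)$ and change variables to obtain
\begin{equation}
\int\frac{F(\delta)^2}{|b(\delta,T)|^2}\,d\delta\le\pi I .
\end{equation}

Along a subsequence of the $T_j$, the measures $F^2|b(\cdot,T_j)|^{-2}d\delta$ therefore converge vaguely to a measure $\mu$ of mass at most $\pi I$.
For a compact interval $Q$, the Cauchy-Schwarz inequality passes to the limit and gives $(\int_Q|F|)^2\le\mu(Q)\nu(Q)$.
By Lebesgue's differentiation theorem, $F^2\le\mu'\nu'$ almost everywhere.

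Finally, the Dyson series in $S$ shows that $b(\cdot,s)$ is the Fourier transform of a finite measure supported in $[-s,s]$.
The same holds for $F$ with $[-t,t]$, so $F$ is reproduced by convolution with $tW(t\,\cdot)$.
Hence
\begin{equation}
\begin{split}
I^2&\le\Big(\int t\,|W(t(\delta_0-\delta))|\sqrt{\mu'\nu'}\,d\delta\Big)^2\\
&\le\pi I\int t^2W(t(\delta_0-\delta))^2\,\nu'(\delta)\,d\delta ,
\end{split}
\end{equation}
which is Eq.~\eqref{key}. \hfill$\square$

\subsection{Convergence of the ring population}
We now prove Theorem~\ref{depl}.
Let $\lambda$ be any vague limit of $n(\cdot,T_j)\,d\delta$ with $T_j\to\infty$.
Its mass is at most one.
Since $f$ is positive and continuous, Lemma~\ref{gain} applies to $b_1$ and $b_2$ along a subsequence.
For a continuous test function $0\le\chi\le1$, it yields
\begin{equation}
\frac1t\int_0^t\!ds\int\chi\,n\,d\delta\le\int\frac{\Phi_t*(\chi f)}{f}\,\lambda'\,d\delta .
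\end{equation}
By Eq.~\eqref{f}, the fraction is bounded uniformly in $t\ge1$, and it tends pointwise to $(1+\varepsilon)\chi$.
Dominated convergence, followed by $\varepsilon\to0$, gives
\begin{equation}
\limsup_{t\to\infty}\frac1t\int_0^t\!ds\int\chi\,n\,d\delta\le\int\chi\,\lambda'\,d\delta .
\label{irr}
\end{equation}
Every late state of the ring thus dominates the time average of its past.

Let $R_-=\liminf_{\tau\to\infty}R$.
Choose one sequence along which $R\to R_-$ and $n\,d\delta$ converges vaguely, and call $n_\infty$ the corresponding density $\lambda'$.
Then $n_\infty\ge\eta f$ and $\int n_\infty\le R_-$.
Equation~\eqref{irr} with $\chi=1$ forces
\begin{equation}
\lim_{t\to\infty}\frac1t\int_0^tR\,ds=\int n_\infty\,d\delta=R_- .
\label{ces}
\end{equation}
Applying Eq.~\eqref{irr} to $\chi$ and to $1-\chi$, we see that the time average of $n\,d\delta$ converges weakly to $n_\infty d\delta$.
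Using Eq.~\eqref{irr} once more, every vague limit $\lambda$ satisfies $\lambda\ge n_\infty d\delta$.
A comparison of masses then gives, for any $T_j\to\infty$,
\begin{equation}
R(T_j)\to R_-\ \Longrightarrow\ n(\cdot,T_j)\to n_\infty\ \text{weakly}.
\label{good}
\end{equation}

By Eq.~\eqref{ces} and the definition of $R_-$, the time average of $|R-R_-|$ tends to zero.
Since $R$ is Lipschitz, there are times $t_j\to\infty$ such that
\begin{equation}
R(t_j+s)\to R_-\quad\text{locally uniformly in }s\ge0 .
\label{window}
\end{equation}

\subsection{Absence of dark states}
Consider any sequence with property \eqref{window}.
The measures $n(\cdot,t_j)\,d\delta$ are tight by Eq.~\eqref{good}, and $|m|\le n$.
Along a subsequence, $m(\cdot,t_j)$ thus converges weakly to a function $m_0$ with $|m_0|\le n_\infty$.

The bound $n(\delta,t_j+s)\le e^{2s}n(\delta,t_j)$ makes the tightness uniform for bounded $s$.
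The integral form of Eq.~\eqref{nm} then shows that the functions $S(t_j+\cdot)$ are equicontinuous.
We may assume that they converge locally uniformly to some $S_*$.

For given $S$, Eq.~\eqref{nm} is linear.
Its propagator is bounded and continuous in $\delta$, and depends continuously on $S$ uniformly in $\delta$.
Therefore $(n,m)(\cdot,t_j+s)$ converges weakly to the solution $(n_*,m_*)$ of Eq.~\eqref{nm} with coefficient $S_*$ and initial value $(n_\infty,m_0)$.
By Eqs.~\eqref{good} and \eqref{window}, for almost every $\delta$ we have $n_*(\delta,s)=n_\infty(\delta)$ at all $s$.
It follows that $\im(S_*\bar m_*)=0$ and that $|m_*|$ does not depend on $s$.

Suppose that $S_*=|S_*|e^{i\phi(s)}$ does not vanish on some time interval.
On this interval $m_*=\ell(\delta)e^{i\phi(s)}$, with $\ell$ real.
Since $S_*n_\infty\ne0$, Eq.~\eqref{nm} implies that $\ell\neq0$, that $\phi$ is differentiable, and that
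\begin{equation}
\ell(\delta)\,\big(\delta+\tfrac12\dot\phi\big)=-|S_*|\,n_\infty(\delta).
\end{equation}
As $|\ell|\le n_\infty$, we get $|\delta+\frac12\dot\phi|\ge|S_*|$ for almost every $\delta$.
This is false near $\delta=-\frac12\dot\phi$.
Hence $S_*\equiv0$.

The pairs now evolve freely, and Eq.~\eqref{S} gives
\begin{equation}
Z(t_j+s)\to-\int m_0(\delta)\,e^{-2i\delta s}d\delta .
\end{equation}
By the Riemann-Lebesgue lemma, the right side tends to zero as $s\to\infty$.
By Eq.~\eqref{cons}, its squared modulus is the constant $(1-R_-)^2-D^2$.
It therefore vanishes identically, and $R_-=1-|D|$.

Equation~\eqref{cons} also gives $R\le1-|D|$ at all times, so $R\to1-|D|$.
Consequently \emph{every} sequence $t_j\to\infty$ has property \eqref{window}.
The argument above then yields $S\to0$, $Z\to0$ and $n\to n_\infty$, which proves Theorem~\ref{depl}. \hfill$\square$

\section{Vortices and incompressible energy spectrum}
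\subsection{Density and vortices}
We now take $D=0$.
The density correlation of $B$ is $1+J_0(|\bm x|)^2$, so the interference fringes of the input have disappeared and the density spectrum is the same in every direction.
The zeros of $B$ are almost surely nondegenerate, and such zeros are stable under $C^1$ perturbations.
By Theorem~\ref{main}, the vortices of the fluid converge in distribution to those of $B$.
The latter have unit charges of both signs and a density $\beta^2/4\pi$ in the original units \cite{BerryDennis}.

\subsection{Kinetic energy spectrum}
As in Ref.~\cite{BR}, we consider the density-weighted velocity $\bm u=\im(\bar\psi\nabla\psi)/|\psi|$.
The incompressible spectrum is the transverse part of its power spectrum, integrated over angles and normalized by $\int E^{\rm inc}dk=\frac12\langle|\bm u^{\rm inc}|^2\rangle$.

\begin{theorem}\label{spec}
For $D=0$ and in the limit of Theorem~\ref{main}, $\beta^{-1}E^{\rm inc}(\beta q)\,dq$ converges weakly to $\mathcal E(q)\,dq$, where
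\begin{equation}
\mathcal E(q)=\frac14\int_0^\infty \mathsf K\big(J_0(r)\big)\,J_1(r)^2\,J_1(qr)\,dr
\label{E}
\end{equation}
and $\mathsf K$ is the complete elliptic integral of the first kind, as a function of its modulus.
One has $\mathcal E(q)\to1/8$ as $q\to0$, and $\mathcal E(q)\sim1/(8q^3)$ as $q\to\infty$.
\end{theorem}

The proof is given in Appendix~\ref{appC}.
In the original units, the two asymptotes of the limiting spectrum are $\beta/8$ and $\beta^4/(8k^3)$, and they cross at $k=\beta$.
The exponent $-3$ is the known signature of vortex cores \cite{BA}, also found for linear waves in random media \cite{Flux}.
Here its amplitude is fixed by the input velocity alone.
The plateau comes from the slow decay of the correlations of a field supported on a ring.
It distinguishes this regime from the one of Ref.~\cite{BR}, where a $k^1$ law is measured.

\section{Conclusion}
We have shown that two fast counter-streaming fluids of light, evolving under the conservative Gross-Pitaevskii equation, give all their balanced power to an isotropic gas of waves and vortices.
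The transfer is complete for any seed strength, and the final local statistics and incompressible spectrum contain no free parameter.

The result has limits.
It concerns lossless, infinitely wide streams and a seed close to the elastic ring.
The limit of large $N$ and $\beta$ is taken before that of large $\tau$, so it describes the stage which precedes collisional thermalization.
The exponent $11$ is a convenience of the proof, and we obtain no rate for the final decay of $P$.
The Mach numbers $\beta\le2$ of Ref.~\cite{BR} are not covered, and we make no claim on the clusters and the $k^{-5/3}$ range reported there.

The isotropy of the seed enters only through the angular average in Appendix~\ref{appB}.
With any other bounded angular density, the streams are depleted in the same way, and the ring acquires the symmetrized angular profile of the seed up to $O(\eta)$.
Since a spatial light modulator can shape the seed, this gives a direct test of the mechanism.

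\appendix
\section{Validity of the reduced dynamics}\label{appA}
We use the method of weakly nonlinear geometric optics \cite{CDS} for almost periodic data \cite{Oh}.
The new point is an error bound which allows the number of waves to grow as a power of $\beta$.
We fix a final time $T$, on which constants may depend, and take $N$ large.

\emph{Geometry.}
With probability $1-O(1/N)$, all $|\delta_j|\le N^2$ and the directions of the vectors of $\K$ are separated by at least $N^{-3}$.
We work on this event.
The points of $\K$ lie within $CN^2/\beta$ of the circle of radius $\beta$, and they have two properties.

(i) An unpaired triple of $\K$ has $|\omega|\ge cN^2\beta$.
Indeed, in terms of the polar angles, Eq.~\eqref{omega} reads
\begin{equation}
\omega=4\beta^2\sin\tfrac{\theta_1-\theta_2}2\,\sin\tfrac{\theta_3-\theta_2}2\,\cos\tfrac{\theta_1-\theta_3}2+O(N^2),
\end{equation}
and each trigonometric factor has modulus at least $cN^{-3}$.

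(ii) A strip of width $O(N^5)$ contains $O(1)$ points of $\K$.
Indeed, such a strip meets the circle in at most two arcs, of angle $O(\sqrt{N^5/\beta})=O(N^{-3})$.

\emph{Error equation.}
Write $\psi=\sum c_{\bm k}e^{i\bm k\cdot\bm r-ik^2\tau/2}$, the sum running over the group generated by $\K$.
Then
\begin{equation}
i\dot c_{\bm k}=\sum_{\bm k_1-\bm k_2+\bm k_3=\bm k}c_{\bm k_1}\bar c_{\bm k_2}c_{\bm k_3}e^{i\omega\tau}.
\end{equation}
The norm $\|c\|_1=\sum(1+k/\beta)|c_{\bm k}|$ is submultiplicative, so a unique solution exists as long as this norm stays finite.
It also controls the $C^1$ norm of $\Psi$.

Let $c^0_{\bm k}=a_{\bm k}e^{i(\delta_{\bm k}-2)\tau}$, with $a$ the solution of Eq.~\eqref{finite}.
Since $\sum|c^0_{\bm k}|^2=1$, we have $\|c^0\|_1+\|\dot c^0\|_1\le CN^{1/2}$.
The error $w=c-c^0$ vanishes initially and obeys
\begin{equation}
i\dot w=\mathcal L_{\rm s}w+\mathcal L_{\rm f}w+\mathcal Q+\mathcal R .
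\end{equation}
Here $\mathcal R$ contains the unpaired triples of $c^0$, and $\mathcal Q$ the terms of degree two and three in $w$.
The linear terms are divided into slow ones, with $|\omega|\le N^5$, and fast ones.

Call a wavevector \emph{near} if it equals $\bm p+\bm q$ with $\bm p\in\K$ and $|\bm q|\le1$ (this representation is unique), and \emph{far} otherwise.
Define
\begin{equation}
\|w\|_*=\sum_{\rm far}\Big(1+\frac k\beta\Big)|w_{\bm k}|+\sum_{|\bm q|\le1}\Big(\sum_{\bm p\in\K}|w_{\bm p+\bm q}|^2\Big)^{1/2},
\end{equation}
so that $\|w\|_*\le\|w\|_1\le CN^{1/2}\|w\|_*$.

\emph{Slow terms.}
We claim that $\|\mathcal L_{\rm s}w\|_*\le C\|w\|_*$.
Each term involves one mode $\bm k$ of $w$ and two modes $\bm p,\bm p'$ of $c^0$.

If $\bm k$ is near, dropping its offset $\bm q$ changes $\omega$ by $O(\beta)$.
By (i), a slow term comes from a paired triple, and its output is near, with offset $\pm\bm q$.
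At fixed $\bm q$, the moduli of the matrix elements are bounded by a fixed finite sum of operators on $\ell^2(\K)$.
These are the identity, the reflection $\bm p\to-\bm p$, and rank-one operators built from the unit vectors $|c^0_{\pm\bm p}|$.
All have norm one.

If $\bm k$ is far, the mismatch is either $(\bm p-\bm k)\cdot(\bm p'-\bm k)$ or
\begin{equation}
(\bm k-\bm p)\cdot(\bm p'-\bm p)=\bm k\cdot\bm p'-\bm p\cdot(\bm k+\bm p')+\beta^2+O(N^2).
\end{equation}
The vector $\bm k$ is at distance larger than one from $\K=-\K$.
In both cases, fixing one of $\bm p,\bm p'$ therefore confines the other to a strip of width $O(N^5)$.
By (ii), the slow pairs $(\bm p,\bm p')$ form a graph of bounded degree, so $\sum_{\rm slow}|c^0_{\bm p}||c^0_{\bm p'}|\le C$.
The weight $1+k/\beta$ of the output exceeds that of the input by at most a constant factor.
This proves the claim.

\emph{Fast terms and conclusion.}
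As long as $\|w\|_*\le N^{-3/2}$, we have $\|w\|_1\le1$, $\|\dot w\|_1\le CN^{3/2}$ and
\begin{equation}
\|\mathcal Q\|_1\le CN^{1/2}\|w\|_1^2\le C\|w\|_* .
\end{equation}
All terms of $\mathcal L_{\rm f}w$ and $\mathcal R$ have $|\omega|>N^5$.
One integration by parts in time gives
\begin{equation}
\Big\|\int_0^\tau(\mathcal L_{\rm f}w+\mathcal R)\Big\|_1\le CN^{-5}\big(N\cdot N^{3/2}+N^{3/2}\big).
\end{equation}
Gronwall's lemma yields $\|w\|_*\le CN^{-5/2}$, which closes the bootstrap.
The solution thus exists on $[0,T]$, and
\begin{equation}
\sup_{\tau\le T}\|w\|_1\le CN^{-2}.
\label{err}
\end{equation}

\section{Gaussian statistics}\label{appB}
Denote by $S_N$ the pair field of Eq.~\eqref{finite}.
Since $|S_N|\le1$, we have $|\alpha_j|+|\gamma_j|\le e^\tau$.
The coefficients $\alpha_j,\gamma_j$ thus obey Eq.~\eqref{ag} with $S_N$ in place of $S$, up to terms $O(1/N)$.

Let $\Delta(\tau)$ be the largest difference between $(\alpha_j,\gamma_j,a_\pm)$ and their counterparts in the limiting system, evaluated at $\delta_j$.
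Then $|S_N-S|\le C\Delta+e_N$, where
\begin{equation}
e_N=\Big|\frac{2\eta}N\sum_j(\alpha\gamma)(\delta_j,\tau)-\int m\,d\delta\Big| .
\end{equation}
This is the fluctuation of an average of bounded independent variables, so $\E e_N\le CN^{-1/2}$.
The terms in $\delta_j$ only rotate phases, and Gronwall's lemma gives $\Delta\le C(N^{-1}+\int_0^Te_N)\to0$ in probability.
Together with Eq.~\eqref{err} and the law of large numbers, this shows that the power in $\bm k/\beta$ converges to the two stream peaks and a uniform ring of weight $R(\tau)$.

Almost surely, $\bm p_0,\dots,\bm p_N$ are linearly independent over the rationals.
By Weyl's equidistribution theorem, a spatial average is then an average over independent uniform phases $\phi_0,\dots,\phi_N$, where $\pm\bm p_j$ carries the factor $e^{\pm i\phi_j}$.
Up to the error \eqref{err}, the field is the sum of the streams and of the independent field
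\begin{equation}
X_N=\sqrt{\frac\eta N}\sum_{j=1}^N\big[\alpha_je^{i(\phi_j+\bm\kappa_j\cdot\bm x)}+\gamma_je^{-i(\phi_j+\bm\kappa_j\cdot\bm x)}\big],
\end{equation}
with $\bm\kappa_j=\bm p_j/\beta$.
Averaging over the phases and using the law of large numbers for the seed, we find
\begin{equation}
\begin{split}
\langle X_N(\bm x)\bar X_N(0)\rangle&\to R(\tau)\,J_0(|\bm x|),\\
\langle X_N(\bm x)X_N(0)\rangle&\to[S(\tau)-Z(\tau)]\,J_0(|\bm x|).
\end{split}
\label{cov}
\end{equation}
The summands are independent, centered and $O(N^{-1/2})$, so the central limit theorem applies to the finite-dimensional laws.
Every derivative of $X_N$ has a bounded second moment, which gives tightness in $C^1$ on disks.
Hence $X_N$ converges in law to the Gaussian field with covariances \eqref{cov}.

By Theorem~\ref{depl}, these covariances tend to $(1-|D|)J_0$ and $0$ as $\tau\to\infty$.
The power of the weaker stream tends to zero, and that of the stronger one to $|D|$.
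This completes the proof of Theorem~\ref{main}.

\section{Computation of the spectrum}\label{appC}
In the variable $\bm x$, the velocity $\bm u$ is a continuous function of $(\Psi,\nabla\Psi)$ wherever $\Psi\ne0$, and the limiting fields vanish at a given point with probability zero.
Moreover $|\bm u|\le|\nabla\Psi|$, whose fourth moment is uniformly bounded.
The correlation $U_{ij}(\bm x)=\langle u_i(\bm x)u_j(0)\rangle$ therefore converges to that of $B$, and its spectral measure converges weakly by L\'evy's theorem.
The limit has no atom at $\bm q=0$, because the correlation \eqref{U} below decays.
The transverse projection thus passes to the limit, and it remains to compute it for $B$.

Let $Y$ and $Y'$ be the values of $B$ at $\bm x$ and $0$, viewed as vectors of $\mathbb R^2$.
Denote by $\varrho,\varrho'$ their moduli, by $\Theta$ the angle between them, and set $J=J_0(r)$ with $r=|\bm x|>0$.
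We have $u_i=V_a(Y)\,\partial_iY_a$, where $V=(-Y_2,Y_1)/\varrho$.
The gradient of $B$ is independent of its value at the same point, and
\begin{equation}
\begin{gathered}
\E\,\partial_iY_a\,Y'_b=-\E\,Y_a\,\partial_iY'_b=\tfrac12\partial_iJ\,\delta_{ab},\\
\E\,\partial_iY_a\,\partial_jY'_b=-\tfrac12\partial_i\partial_jJ\,\delta_{ab}.
\end{gathered}
\end{equation}
Gaussian integration by parts is allowed, since $\nabla V$ is locally integrable and $|J|<1$.
With $\partial V_a/\partial Y_b=-Y_aV_b/\varrho^2$, it gives
\begin{equation}
U_{ij}=-\tfrac12g(J)\,\partial_i\partial_jJ+\tfrac14\,\partial_iJ\,\partial_jJ\ \E\frac{\sin^2\Theta}{\varrho\varrho'},
\end{equation}
where $g(J)=\E\cos\Theta$.
Differentiating the Gaussian density with respect to $J$ gives $g'(J)=\frac12\E[\cos^2\Theta/\varrho\varrho']$.
The moments of two correlated Rayleigh variables give $\E[1/\varrho\varrho']=\pi\,{}_2F_1(\frac12,\frac12;1;J^2)=2\mathsf K(J)$.
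Hence
\begin{equation}
U_{ij}=-\tfrac12\,\partial_i\big[g(J)\,\partial_jJ\big]+\tfrac12\,\mathsf K(J)\,J_1(r)^2\,\frac{x_ix_j}{r^2}.
\label{U}
\end{equation}
The first term is a Hessian and is purely compressible.
For the second, we use $\int_0^{2\pi}\sin^2\phi\,e^{-iqr\cos\phi}d\phi=2\pi J_1(qr)/qr$.
The transverse part of its Fourier transform is
\begin{equation}
\frac\pi q\int_0^\infty A(r)J_1(qr)\,dr,\qquad A=\mathsf K(J_0)J_1^2,
\end{equation}
and the integral converges absolutely.
Multiplying by $q/4\pi$ gives Eq.~\eqref{E}.

At large $r$, $A=(1-\sin2r)/2r+O(r^{-2})$.
As $q\to0$, the remainder and any bounded range of $r$ do not contribute, by dominated convergence.
The oscillating term also vanishes, by an integration by parts.
Since $\int_0^\infty J_1(qr)\,dr/r=1$, we obtain $\mathcal E\to1/8$.

Away from the origin, $A$ is smooth and all its derivatives are $O(1/r)$, so this region contributes less than any power of $1/q$ at large $q$.
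Near the origin, $A=r^2[h_1(r^2)+h_2(r^2)\ln r]$, with $h_1,h_2$ analytic and $h_2(0)=-1/4$.
The large-$q$ expansion follows term by term \cite{Wong} from the regularized integrals
\begin{equation}
\int_0^\infty r^zJ_1(qr)\,dr=\frac{2^z\,\Gamma(1+z/2)}{q^{z+1}\,\Gamma(1-z/2)} .
\end{equation}
This expression vanishes at $z=2$, where its derivative in $z$ equals $-2/q^3$.
Therefore $\mathcal E\sim\frac14\cdot\frac14\cdot2q^{-3}=1/(8q^3)$, which proves Theorem~\ref{spec}.

\end{document}
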